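# Spencer's Theorem under Adaptive Insertions and Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adaptive adversary inserts and deletes vectors in $[-1,1]^m$, keeping at most $N\ge m$ of them present. We show that one can deterministically maintain signs of optimal discrepancy $O(\sqrt m)$ while changing $N^{o(1)}$ signs per update, amortized. For $N=\tilde O(m)$, polylogarithmically many changes suffice. The previous bound was $O(m\log N)$. The proof builds on the width reduction of Jain, Sah, and Sawhney: we correct a signing through a hierarchy of penalized linear programs, each less sensitive to an update than the one below it.

## 1. Introduction

Spencer's theorem [Spe85] states that any $N$ vectors $a_i\in[-1,1]^m$ admit signs $x_i\in\{\pm1\}$ with
$$\Big\|\sum_i x_ia_i\Big\|_\infty=O\big(\sqrt{s\log(m/s+2)}\big),\qquad s:=\min\{m,N\}. \tag{1.1}$$
For $N\ge m$ this is $O(\sqrt m)$, which Hadamard matrices show to be optimal. Bansal [Ban10] and Lovett and Meka [LM15] found such signs in polynomial time. Jain, Sah, and Sawhney [JSS22] attained the bound $O(\sqrt{N\log(m/N+2)})$ in nearly input-sparsity time.

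Suppose now that the vectors change over time. If signs are irrevocable, an adversary who sees them can force discrepancy $\Omega(\sqrt T)$ with $T$ insertions [Spe77]. Gupta, Gurunathan, Krishnaswamy, Kumar, and Singla [GGKKS22] therefore introduced *fully dynamic vector balancing*. At each step an adaptive adversary inserts or deletes one vector, and the algorithm must sign the vectors present. It may revise earlier signs, and the average number of revisions per update is its *amortized recourse*.

They asked whether near-optimal discrepancy is compatible with small recourse. For edge vectors of graphs they achieved polylogarithmic discrepancy and recourse, and Efron, Patel, and Stein [EPS24] improved both bounds. For general vectors, [GGKKS22] achieves discrepancy $O(\sqrt m)$ with recourse $O(m\log N)$. The factor $m$ arises because each update recomputes basic solutions to $m$ linear equations. When $N=O(m)$, this is no better than starting afresh after each update. Akbas and Sra [AS26, Appendix A.2] recently treated the same model for matrices. We know of no published recourse bound for general vectors that is sublinear in $m$.

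We show that the factor $m$ is unnecessary.

**Theorem 1.1.** *Let $N\ge\max\{m,3\}$. There is a deterministic algorithm which, on any sequence of insertions and deletions of vectors in $[-1,1]^m$ with at most $N$ present at a time, maintains discrepancy $O(\sqrt m)$ with amortized recourse*
$$\exp\big(O(\sqrt{\log N\log\log N})\big).$$

In particular, the recourse is $m^{o(1)}$ whenever $N$ is polynomial in $m$. In Spencer's original setting, where $N$ is not much larger than $m$, it can be made polylogarithmic.

**Theorem 1.2.** *For all $m$ and $N$, there is a deterministic algorithm which maintains the bound (1.1) with amortized recourse $O\big((1+N/m)\log^{20}(m+N)\big)$.*

*Remark.* Being deterministic, both algorithms work against adaptive adversaries. They have two limitations. First, we count only sign changes: unlike the algorithm of [GGKKS22], ours are not known to run in polynomial time. Second, we do not obtain polylogarithmic recourse for all $N$, and $O(m\log N)$ remains the better bound once $\log N$ exceeds roughly $\log^2m$.

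### 1.1. Proof outline

Let $A$ be the matrix whose columns are the vectors present.

**Width reduction.** Jain, Sah, and Sawhney control the width of a linear program by adding a norm penalty to its objective. They treat the result as a min–max game, and they round a coarse solution at random. We use this idea, though none of their lemmas, with a penalty on movement. To correct a signing $x$, consider
$$\min_{y\in[-1,1]^N}\ \|Ay\|_\infty+\tau\|y-x\|_1 .$$
In the associated game, the constraints become averages of rows clipped at height about $\tau$. The penalty has thus reduced their width from $1$ to $\tau$. A signing which satisfies the clipped constraints has a cheap correction, and this remains true after about $\sqrt m/\tau$ arbitrary updates.

The clipped constraints must be maintained in turn, so we repeat the construction with a smaller $\tau$. We stop when the width is so small that every signing qualifies. The levels are rebuilt on nested schedules, as in the logarithmic method [BS80].

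**Offsets.** We must round $y$ without disturbing these constraints, which we call *tests*. Each clipped coordinate earns a test some slack, its *offset*, because changing that coordinate is a cheap way to satisfy the test. We bound the metric entropy of the nonlinear part of the tests in terms of their offsets. The linear part is handled by independent rounding when $\tau\gg m^{-1/2}$, and by rounding inside $\ker A$ when $\tau\ll m^{-1/2}$. We skip the widths in between, and pay Spencer's bound once at the jump.

**Capping the offsets.** The adversary can destroy slack by deleting the coordinates which carry it. Offsets must therefore be capped coordinatewise, and this is the main difficulty. A union bound over the possible sets of capped coordinates is too expensive. We first restrict a packing of tests to a random sample of coordinates, a device going back to Dudley and Haussler (see [Hau95]). The sample is large enough to keep the packing separated, and small enough that the union bound costs only a fraction of its entropy.

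Each level loses a polylogarithmic factor. Balancing this loss against the ratio of consecutive widths gives Theorem 1.1. For $N=\tilde O(m)$ no capping is needed and the losses do not compound, which gives Theorem 1.2.

## 2. Preliminary reductions

Put $\nu=m+N$ and $\ell=\log\nu$. We assume that $\nu$ exceeds a large absolute constant, since otherwise we can recompute all signs after each update. The symbol $\lesssim$ hides absolute constants.

Sets of vectors may contain repetitions and have at most $N$ elements. The matrix with column set $R$ is $A_R$. We identify a function $f$ on $[-1,1]^m$ with its restriction to the set under discussion, and write $f(R)=\sum_{a\in R}f(a)$. A coordinate is *fractional* if it lies in $(-1,1)$. A random vector $\xi$ is *subgaussian* for a norm if $\mathbb E e^{\langle\xi,f\rangle}\le e^{4\|f\|^2}$ for all $f$. The norm is Euclidean unless specified.

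Set
$$\Lambda=e^{\sqrt{\ell\log\ell}},\qquad \tau_j=\Lambda^{2+4(j_*-j)}/\sqrt m\quad(0\le j\le J).$$
Here $j_*\ge0$ is least such that $\tau_0\ge1$, and $J$ is least such that $\tau_J\le1/\nu$. Then $\tau_0\le\Lambda^4$, $\tau_J\ge\nu^{-2}$, and $j_*<J<2+\ell/(4\log\Lambda)$. Consequently
$$J\le\ell,\qquad \ell^{3J}\le\ell^6\Lambda^{3/4}.\tag{2.1}$$

Let $\psi_j$ be the odd function with $\psi_j'(t)=\min\{1,(|t|/\tau_j-1)_+\}$. The map $t\mapsto t-\psi_j(t)$ is a smoothed clipping. It is $1$-Lipschitz, has absolute value at most $\min\{|t|,2\tau_j\}$, and is at least $\tau_j$ for $t\ge\tau_j$. We also have $|\psi_j(t)|\le|t|$ and $(\psi_j')^2\le2|\psi_j|/\tau_j$; this use of smoothness follows [SST10].

Since $\psi_j'(t)$ is nondecreasing in $|t|$, the mean value theorem gives the following. If $\|\psi_j(q)\|_1,\|\psi_j(q')\|_1\le B$ and $q-q'=f+g$, then
$$\|\psi_j(q)-\psi_j(q')\|_2\le\|f\|_2+2\|g\|_\infty\sqrt{B/\tau_j}.\tag{2.2}$$

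A *test* is a triple $(v,q,c)$ of functions on $[-1,1]^m$, and $c$ is its *offset*. Let $\mathcal T_0$ consist of the triples $(v,v,0)$ with $v(a)=\langle w,a\rangle$ and $\|w\|_1\le1$. For $j\ge1$, define
$$\begin{aligned}
\mathcal T_j^\circ&=\big\{\big(v,\ q-\psi_j(q),\ c/2+|\psi_j(q)|\big):(v,q,c)\in\operatorname{conv}\mathcal T_{j-1}\big\},\\
\mathcal T_j&=\big\{\big(v,\ q,\ \min\{c,\Lambda\tau_j\}\big):(v,q,c)\in\mathcal T_j^\circ\big\}.
\end{aligned}$$
Each family contains the zero test, and $v$ is always linear with coefficient vector of $\ell_1$-norm at most $1$. Members of $\mathcal T_j$ satisfy $|q|\le\min\{1,2\tau_j\}$ and $0\le c\le\Lambda\tau_j$. For $x\in[-1,1]^R$, put
$$\Phi_j(x)=\sup_{(v,q,c)\in\mathcal T_j}\big(\langle x,q\rangle-c(R)\big).$$
Thus $\Phi_0(x)=\|A_Rx\|_\infty$ and $\Phi_J(x)\le2$. Inserting or deleting one coordinate changes $\Phi_j$ by at most $(\Lambda+2)\tau_j$.

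For $j\le j_*$, call $x$ *$j$-admissible* if it has no fractional coordinates. For $j>j_*$, allow up to $\Lambda^6m$ of them. Theorem 1.1 reduces to the following statement.

**Proposition 2.1.** *Let $0\le j<J$, and let $x\in[-1,1]^R$ be $(j+1)$-admissible with $\Phi_{j+1}(x)\le\ell\sqrt m$. There is a $j$-admissible $x'$ which differs from $x$ in at most $h_j:=\Lambda^9\sqrt m/\tau_j$ coordinates and satisfies*
$$\Phi_j(x')\le\Phi_{j+1}(x)+\delta_j,$$
*where $\delta_{j_*}=O(\sqrt m)$ and $\delta_j=2\sqrt m/\ell$ for $j\ne j_*$.*

*Proof of Theorem 1.1 given Proposition 2.1.* Let $k_j$ be the least element of $\{1,2,4,\dots\}$ which is at least $\sqrt m/(3\Lambda\ell\tau_j)$. Then $k_j$ divides $k_{j+1}$.

We keep vectors $x^0,\dots,x^J$ indexed by the current set, initially empty, and output $x^0$. At update $t$, a deleted coordinate is removed from all these vectors, and an inserted coordinate receives the value $1$ in all of them. Then, for $j=J-1,\dots,0$ in turn, if $k_j$ divides $t$ we rebuild $x^j$ by applying Proposition 2.1 to $x^{j+1}$.

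Each $x^j$ stays $j$-admissible. Between rebuilds, $\Phi_j(x^j)$ grows by at most $(k_j-1)(\Lambda+2)\tau_j\le\sqrt m/\ell$. By induction,
$$\Phi_j(x^j)\le2+\sum_{i=j}^{J-1}\big(\delta_i+\sqrt m/\ell\big)=O(\sqrt m).$$
This justifies every application of the proposition, and for $j=0$ it bounds the discrepancy.

After each update has been processed, $x^j$ and $x^{j+1}$ differ in at most $h_j$ coordinates. Hence an update which rebuilds exactly the levels $0,\dots,j$ changes at most $2\sum_{i\le j}h_i$ output signs. The first $T$ updates therefore change at most
$$2T\sum_{j<J}h_j/k_j\le6TJ\ell\Lambda^{10}\le T\Lambda^{11}$$
signs. $\square$

Proposition 2.1 rests on two further propositions. The first supplies a fractional correction.

**Proposition 2.2.** *For $0\le j<J$ and $x\in[-1,1]^R$, there is $y\in[-1,1]^R$ with*
$$\sup_{(v,q,c)\in\mathcal T_j}\big(\langle y,q\rangle-c(R)/2\big)+\tau_{j+1}\|y-x\|_1\le\Phi_{j+1}(x).$$

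The second controls the rounding error. For real $0<n\le N$ and $\mu>0$, call a set $F$ *$(n,\mu)$-flat* if $|F|\le n$ and
$$a^TM^{-1}a\le\mu/n\quad\text{for all }a\in F,\qquad\text{where }M=\lambda I+A_FA_F^T,\quad\lambda=\nu^{-4}n.$$

**Proposition 2.3.** *Let $\xi\in\mathbb R^F$ be subgaussian. Suppose that either*

- *$j\le j_*$, or*
- *$A_F\xi=0$ always, and $F$ is $(n,10m\ell)$-flat for some $n\ge\Lambda^6m$.*

*Then with probability at least $9/10$, every $(v,q,c)\in\mathcal T_j$ satisfies*
$$\langle\xi,q-v\rangle\le\big(c(F)+\sqrt m\big)/\ell^3.\tag{2.3}$$

We also need two lemmas, proved in Appendix A. The first is a form of the partial coloring lemma of [LM15]. The second uses the determinant potential familiar from online row sampling [CMP16].

**Lemma 2.4.** *Let $|F|=n\ge12$, $y\in(-1,1)^F$, and $e\in\mathbb R^F$. There is a subgaussian $\xi$ which always satisfies*
$$y+\xi\in[-1,1]^F,\qquad\langle\xi,e\rangle=0,\qquad\|A_F\xi\|_\infty\le4\sqrt{n\log_+(16m/n)},$$
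*and for which, with probability at least $1/2$, at most $2n/3$ coordinates of $y+\xi$ are fractional.*

**Lemma 2.5.** *(a) Every nonempty set $R$ has a $(|R|,10m\ell)$-flat subset of size at least $|R|/2$.*

*(b) If $F$ is $(n,\mu)$-flat and $E\subseteq F$, there is $E'\supseteq E$ with $|E'|\le2|E|$ such that $F\setminus E'$ is $(n,20\ell\mu)$-flat.*

*Proof of Proposition 2.1.* Take $y$ from Proposition 2.2. The supremum there is nonnegative, so $\|y-x\|_1\le\ell\sqrt m/\tau_{j+1}$. For the bound on $\Phi_j$, it suffices to round $y$ to $x'$ so that
$$\langle x'-y,q\rangle\le c(R)/2+\delta_j\quad\text{for all }(v,q,c)\in\mathcal T_j.\tag{2.4}$$
We write $q=v+(q-v)$ and use $\langle\xi,v\rangle\le\|A_R\xi\|_\infty$.

**Case I: $j<j_*$.** Here $\sqrt m>\Lambda^2$, the vector $x$ is a signing, and $\|y-x\|_1\le\ell m/\Lambda^2$. Round the coordinates of $y$ to signs independently, preserving their means. The error $\xi$ is subgaussian, and its coordinate variances sum to at most $2\|y-x\|_1$. Bernstein's inequality gives
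$$\mathbb E\|A_R\xi\|_\infty\lesssim\ell\sqrt m/\Lambda+\ell\lesssim\ell\sqrt m/\Lambda.$$
The expected number of changed signs is $\|y-x\|_1/2$. By Markov's inequality and Proposition 2.3, some outcome satisfies (2.3), has $\|A_R\xi\|_\infty\le\sqrt m/\ell$, and changes at most $5\|y-x\|_1\le h_j$ signs. This outcome satisfies (2.4).

**Case II: $j>j_*$.** Let $e_i=x_i$ when $|x_i|=1$, and $e_i=0$ otherwise. While more than $\Lambda^6m$ coordinates are fractional, use Lemma 2.5(a) to select a flat set $F$ containing at least half of them, and apply Lemma 2.4 on $F$. Since $|F|\ge16m$, we have $A_F\xi=0$. Choose an outcome which satisfies (2.3) and makes at least a third of $F$ integral. This ends after $O(\ell)$ rounds, and summing (2.3) gives (2.4).

**Case III: $j=j_*$.** With the same $e$, apply Lemma 2.4 to all fractional coordinates, choosing outcomes as before, until fewer than $12$ remain. Round those arbitrarily. The set sizes decrease geometrically, so the bounds on $\|A_F\xi\|_\infty$ sum to $O(\sqrt m)$. Again (2.4) follows.

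In Cases II and III, orthogonality to $e$ preserves $\sum_{i:|x_i|=1}(1-x_iy_i)$, which is the $\ell_1$-distance to $x$ on its integral coordinates. Thus $x'$ and $x$ differ in at most
$$\ell\sqrt m/\tau_{j+1}+2\Lambda^6m+12\le h_j$$
coordinates, where we used $\sqrt m/\tau_j\ge m/\Lambda^2$. $\square$

## 3. Width reduction via a minimax problem

*Proof of Proposition 2.2.* Write $\tau=\tau_{j+1}$ and $\psi=\psi_{j+1}$. For real $t$ and $x_i\in[-1,1]$, we claim that
$$\min_{y_i\in[-1,1]}\big(y_it+\tau|y_i-x_i|\big)\le x_i\big(t-\psi(t)\big)-|\psi(t)|.\tag{3.1}$$
If $|t|\le\tau$, take $y_i=x_i$. If $t>\tau$, take $y_i=-1$. The inequality then becomes $(1+x_i)\tau\le(1+x_i)(t-\psi(t))$, which holds. The case $t<-\tau$ is symmetric.

The supremum in the proposition is unchanged if taken over $\operatorname{conv}\mathcal T_j$. The objective is then affine in the test, and continuous and convex in $y$, which ranges over a compact cube. By the minimax theorem and (3.1), its minimum is at most
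$$\sup_{(v,q,c)\in\operatorname{conv}\mathcal T_j}\Big(\langle x,q-\psi(q)\rangle-\|\psi(q)\|_1-c(R)/2\Big).$$
Capping the offsets can only increase this quantity, so it is at most $\Phi_{j+1}(x)$. $\square$

## 4. Entropy of the tests

This section proves Proposition 2.3, apart from the capping step, which occupies Section 5.

Let $U$ be a bounded set of diameter $\Delta$ in a Euclidean space of dimension at most $\nu$. A set is *$\rho$-separated* if its pairwise distances exceed $\rho$. Let $H(\rho)$ be the logarithm of the largest size of a $\rho$-separated subset of $U$, and put
$$S(U)=\sup_{\rho>0}\rho\sqrt{H(\rho)}.$$
We have $S(U)\ge\Delta\sqrt{\log2}$, while $H(\rho)\le\nu\log(3\Delta/\rho)$ for $\rho\le\Delta$. Hence, if $\Delta>0$, the supremum may be restricted to $\rho\in[\Delta/\nu,\Delta]$.

We use three standard inequalities; see [LT91, Chapters 3 and 11]. In the first two, $g$ is a standard Gaussian vector for the Euclidean structure in question.

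- *Sudakov:* $S(U)\lesssim\mathbb E\sup_{u\in U}\langle g,u\rangle$.
- *Dual Sudakov:* for any seminorm $\|\cdot\|_*$, the Euclidean unit ball splits into $\exp\big(O((\mathbb E\|g\|_*/\alpha)^2)\big)$ parts of $\|\cdot\|_*$-diameter at most $\alpha$.
- *Dudley:* if $0\in U$ and $\xi$ is subgaussian for the norm, then $\mathbb E\sup_{u\in U}\langle\xi,u\rangle\lesssim\int_0^\Delta\sqrt{H(\rho)}\,d\rho$. Splitting the integral at $\Delta/\nu$ bounds it by $O(\ell S(U))$.

A *frame* is a set $F$ with one of the following two structures.

- A *plain frame* has norm $\|f\|_F=\|f\|_2$, and
$$\varphi_F(B)=\frac{\sqrt{B\sqrt m}+B}{\Lambda}.$$
- A *flat frame* is an $(n,\mu)$-flat set with specified $n$ and $\mu$. It has
$$\|f\|_F^2=\min_w\big(\|f-A_F^Tw\|_2^2+\lambda\|w\|_2^2\big),$$
$$\varphi_F(B)=\frac{\sqrt{B\sqrt m}+B+\sqrt{\mu B/\sqrt m}}{\Lambda}+\Lambda^2B\sqrt{\mu/n}.$$

Both norms come from inner products and are at most $\|\cdot\|_2$. For a test, write $u=q-v$. For a family $\mathcal T$, let $S_F(\mathcal T,B)$ be the value of $S$, in the norm $\|\cdot\|_F$, on the set of vectors $u$ arising from tests with $c(F)\le B$. Put $B_0=\nu^{-2}$.

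**Proposition 4.1.** *For all $B\ge B_0$,*
$$S_F(\mathcal T_j,B)\le\ell^{3j}\varphi_F(B).$$
*This holds for every flat frame, and also for every plain frame if $j\le j_*$.*

The next lemma converts such bounds into bounds on random processes, and also handles convex hulls.

**Lemma 4.2.** *Let $\mathcal W$ be a bounded family of pairs $(u,b)$ with $0\le b\le\nu^2$, containing $(0,0)$. Let $\varphi$ be concave and increasing with $\varphi(0)=0$. Suppose that $S(\{u:b\le B\})\le\varphi(B)$ for all $B\ge B_0$. If $\xi$ is subgaussian for the norm, then*
$$X:=\sup_{(u,b)\in\mathcal W}\frac{\langle\xi,u\rangle}{\varphi(b+B_0)}\quad\text{satisfies}\quad\mathbb EX\lesssim\ell^2.$$
*Moreover, $\operatorname{conv}\mathcal W$ satisfies the hypothesis with $O(\ell^2)\varphi$ in place of $\varphi$.*

*Proof.* Group the pairs into $O(\ell)$ dyadic ranges $B/2\le b+B_0\le B$. In each range $\varphi(b+B_0)\ge\varphi(B)/2$, so Dudley's inequality bounds its contribution to $\mathbb EX$ by $O(\ell)$.

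By concavity, every $(u,b)\in\operatorname{conv}\mathcal W$ with $b\le B$, where $B\ge B_0$, satisfies $\langle\xi,u\rangle\le X\varphi(B+B_0)\le2X\varphi(B)$. Take $\xi$ Gaussian and apply Sudakov's inequality. $\square$

To handle clipping, we split $q$ into a part controlled by the frame norm and a linear function of small $\ell_\infty$-entropy. In a plain frame put $r(f)=f$. In a flat frame put
$$w(f)=M^{-1}A_Ff,\qquad r(f)=f-A_F^Tw(f).$$
Here $w(f)$ is the minimizer in the definition of $\|f\|_F$. In both cases $r$ is linear and $\|r(f)\|_2\le\|f\|_F$. For a test, define $z=q-r(u)$.

**Lemma 4.3.** *For any $\alpha>0$, the tests with $\|q\|_2\le\omega$ split into at most $\exp(G^2/\alpha^2)$ classes, within each of which $\|z-z'\|_\infty\le\alpha$. In a plain frame, $G^2\lesssim\ell^2$. In a flat frame, $G^2\lesssim\ell(\mu/n)(\omega^2+\lambda)$.*

*Proof.* Write $v=A_F^Tw_0$ with $\|w_0\|_1\le1$.

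In a plain frame $z=v$, and one class suffices if $\alpha\ge2$. Otherwise use Maurey's sampling argument. By Hoeffding's inequality, $v$ is within $\alpha/2$ in $\ell_\infty$ of an average of $O(\ell/\alpha^2)$ vectors, each a signed row or zero. There are $\exp(O(\ell^2/\alpha^2))$ such averages.

In a flat frame, direct substitution gives
$$z=A_F^TM^{-1/2}\theta,\qquad\theta=M^{-1/2}(A_Fq+\lambda w_0),\qquad\|\theta\|_2\le\omega+\sqrt\lambda.$$
Flatness gives $\mathbb E\|A_F^TM^{-1/2}g\|_\infty\lesssim\sqrt{\ell\mu/n}$. Now apply the dual Sudakov inequality. $\square$

Say that a frame is *suited to $j$* if it is plain and $j\le j_*$, or flat and $j>j_*$. For such frames, the choice of thresholds gives
$$B/\tau_j\le\varphi_F(B)^2\quad\text{(plain)},\qquad\mu\tau_jB+\Lambda^4B^2\mu/n\le\varphi_F(B)^2\quad\text{(flat)}.\tag{4.1}$$
The following is the capping step.

**Proposition 4.4.** *Let $j\ge1$. Suppose that $S_F(\mathcal T_j^\circ,B)\le\Gamma\varphi_F(B)$ for every frame suited to $j$ and every $B\ge B_0$. Then, for all such $F$ and $B$,*
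$$S_F(\mathcal T_j,B)\lesssim\big(\ell^{1/2}\Gamma+\ell^{3/2}\big)\varphi_F(B).$$

*Proof of Proposition 4.1 given Proposition 4.4.* We induct on $j$. For $j=0$ we have $u=0$. For $j\le j_*$, the plain bound implies the flat one. So it suffices to treat $j\ge1$ and frames suited to $j$.

Fix such a frame and $B\ge B_0$. By induction and Lemma 4.2,
$$\sigma:=S_F(\operatorname{conv}\mathcal T_{j-1},2B)\lesssim\ell^{3j-1}\varphi_F(B).$$
A member of $\mathcal T_j^\circ$ with total offset at most $B$ comes from some $(v,q,c)\in\operatorname{conv}\mathcal T_{j-1}$ with $c(F)\le2B$ and $\|\psi_j(q)\|_1\le B$. Since $|q|\le2\tau_j+|\psi_j(q)|$ and $|\psi_j(q)|\le2\tau_{j-1}$, we have
$$\|q\|_2^2\lesssim\tau_j^2|F|+\tau_{j-1}B.$$
Use this bound in Lemma 4.3. By (4.1), and since $\lambda\le\tau_j^2n$ in the flat case, the resulting $G$ satisfies $G\sqrt{B/\tau_j}\lesssim\ell\varphi_F(B)$.

Given $\rho>0$, put $\alpha=\rho\sqrt{\tau_j/B}$. Split these tests into at most $\exp(\sigma^2/\rho^2+G^2/\alpha^2)$ classes, within each of which $\|u-u'\|_F\le2\rho$ and $\|z-z'\|_\infty\le\alpha$. Since $q-q'=r(u-u')+(z-z')$, inequality (2.2) gives $\|\psi_j(q)-\psi_j(q')\|_2\le4\rho$ within a class.

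Clipping replaces $u$ by $u-\psi_j(q)$, so each class then has diameter at most $6\rho$. Therefore
$$S_F(\mathcal T_j^\circ,B)\le6\big(\sigma+G\sqrt{B/\tau_j}\big)\lesssim\ell^{3j-1}\varphi_F(B).$$
Proposition 4.4 now gives $S_F(\mathcal T_j,B)\lesssim\ell^{3j-1/2}\varphi_F(B)$. As $\ell$ is large, this closes the induction. $\square$

*Proof of Proposition 2.3.* In the first case use the plain frame on $F$. In the second use the given flat frame. There $\langle\xi,f\rangle=\langle\xi,r(f)\rangle$, so $\xi$ is subgaussian for $\|\cdot\|_F$.

In both cases $\varphi_F(B)\lesssim\sqrt\ell\,(B+\sqrt m)/\Lambda$. Apply Proposition 4.1, Lemma 4.2, Markov's inequality, and (2.1). With probability at least $9/10$, every test satisfies
$$\langle\xi,u\rangle\lesssim\ell^2\cdot\ell^6\Lambda^{3/4}\cdot\sqrt\ell\,\big(c(F)+\sqrt m\big)/\Lambda.$$
This implies (2.3). $\square$

## 5. Capping the offsets via random restriction

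We now prove Proposition 4.4. The first ingredient says that a random sample of a frame keeps a family separated, provided the differences are spread over many coordinates. Put $\kappa=0$ for a plain frame and $\kappa=\mu/n$ for a flat one.

**Lemma 5.1.** *There is an absolute constant $C_1\ge1$ with the following property. Let $H\ge\log2$, and let $\mathcal D$ be a set of at most $e^{2H}$ vectors $f$ with $\|f\|_F=1$ and $\|r(f)\|_\infty\le\beta$. Suppose that*
$$C_1(\beta^2H+\ell\kappa)\le p\le1/20.$$
*Include each element of $F$ in $Q$ independently with probability $p$. With probability at least $3/4$, the set $Q$ is a frame of the same kind, with parameters $(20pn,40\mu)$ in the flat case, and $\|f\|_Q^2\ge p/2$ for all $f\in\mathcal D$.*

*Proof.* Let $\chi_i$ be the indicator of $i\in Q$, and abbreviate $r=r(f)$. Bernstein's inequality gives
$$\mathbb E\max_{f\in\mathcal D}\Big|\sum_i(\chi_i-p)r_i^2\Big|\lesssim\sqrt{p\beta^2H}+\beta^2H\lesssim p/\sqrt{C_1}.\tag{5.1}$$
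This settles the plain case.

In the flat case put $\hat a_i=M^{-1/2}a_i$. Then $\|\hat a_i\|_2^2\le\kappa$ and $\sum_i\hat a_i\hat a_i^T\preceq I$. The matrix Bernstein inequality [Tro15, Theorem 6.1.1] gives
$$\mathbb E\Big\|\sum_i(\chi_i-p)\hat a_i\hat a_i^T\Big\|\lesssim\sqrt{p\kappa\ell}+\kappa\ell\lesssim p/\sqrt{C_1}.\tag{5.2}$$

Next let $Z_f=\sum_i(\chi_i-p)r_i\hat a_i$. By symmetrization,
$$\mathbb E\max_f\|Z_f\|_2\lesssim\mathbb E\max_f\Big\|\sum_{i\in Q}g_ir_i\hat a_i\Big\|_2$$
for independent standard Gaussians $g_i$. Given $Q$, each norm on the right has mean at most $\sqrt\kappa\,\|r|_Q\|_2$. Its Lipschitz constant in $g$ is at most $\beta\|\sum_{i\in Q}\hat a_i\hat a_i^T\|^{1/2}$. Gaussian concentration, (5.1), and (5.2) therefore give
$$\mathbb E\max_f\|Z_f\|_2\lesssim\sqrt{\kappa p}+\beta\sqrt{Hp}\lesssim p/\sqrt{C_1}.\tag{5.3}$$

For $C_1$ large, with probability at least $3/4$ we have $|Q|\le20pn$ and the three random quantities in (5.1)–(5.3) are at most $p/10$. On this event $p\lambda I+A_QA_Q^T\succeq pM/2$. The parameter $\lambda$ of the new frame is $20p\lambda$, so $Q$ is $(20pn,40\mu)$-flat.

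Finally, let $w=w(f)$. We have $\lambda w=A_Fr$, and hence $A_Qr|_Q-p\lambda w=M^{1/2}Z_f$. Expanding the squares,
$$\begin{aligned}
\|f\|_Q^2&\ge\min_{w'}\big(\|r|_Q-A_Q^Tw'\|_2^2+p\lambda\|w+w'\|_2^2\big)\\
&\ge\|r|_Q\|_2^2+p\lambda\|w\|_2^2-2\|Z_f\|_2^2/p\\
&\ge p-p/10-p/50.\qquad\square
\end{aligned}$$

The second ingredient is the direct union bound over the capped coordinates. Write $\tau=\tau_j$. For $(v,q,c)\in\mathcal T_j^\circ$, let $E=\{a:c(a)>\Lambda\tau\}$ be its *exceptional set*.

**Lemma 5.2.** *Assume the hypothesis of Proposition 4.4. Let $Q$ be a frame suited to $j$, and let $B\ge B_0$ and $k\ge0$ be real. Let $\mathcal P\subseteq\mathcal T_j^\circ$ be a family whose vectors $u$ are $\rho$-separated, with diameter at most $\nu^2\rho$, in $\|\cdot\|_Q$. If every member has $|E\cap Q|\le k$ and $c(Q\setminus E)\le B$, then*
$$\log|\mathcal P|\lesssim k\ell+\ell\,\Gamma^2\varphi_Q(B)^2/\rho^2.$$

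*Proof.* There are at most $(N+1)^k$ possibilities for $E\cap Q$. Fix one. In the plain case put $E'=E\cap Q$. In the flat case enlarge it to $E'$ by Lemma 2.5(b). Then $|E'|\le2k$, and $Q'=Q\setminus E'$ is a frame with $\varphi_{Q'}\le\sqrt{20\ell}\,\varphi_Q$.

The quadratic form $\|f\|_*^2:=\|f\|_Q^2-\|f\|_{Q'}^2$ is positive semidefinite of rank at most $|E'|$. This is clear in the plain case. In the flat case, the two norms are the distances from $(f,0)$ to
$$V=\{(A_Q^Tw,\sqrt\lambda\,w):w\in\mathbb R^m\}\qquad\text{and}\qquad V+(\mathbb R^{E'}\times\{0\}),$$
and these nested subspaces differ in dimension by at most $|E'|$.

By a volume argument, the tests with this $E\cap Q$ split into $\exp(O(k\ell))$ classes of $\|\cdot\|_*$-diameter at most $\rho/2$. Each class is $\rho/2$-separated in $\|\cdot\|_{Q'}$, and its members have $c(Q')\le B$. By hypothesis, the logarithm of its size is at most $4\Gamma^2\varphi_{Q'}(B)^2/\rho^2$. $\square$

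*Proof of Proposition 4.4.* Fix $F$ and $B$, and write $\varphi=\varphi_F(B)$. Consider the tests in $\mathcal T_j^\circ$ whose capped offsets sum to at most $B$ on $F$. They satisfy
$$|E\cap F|\le k:=\min\{B/(\Lambda\tau),N\},\qquad c(F\setminus E)\le B.$$
If $k<1$, the hypothesis applies directly, so assume $k\ge1$. Let $\Delta$ be the diameter of their vectors $u$; we may assume $\Delta>0$. Fix $\rho\in[\Delta/\nu,\Delta]$ and a $\rho$-separated family $\mathcal P$ of these tests. We must show that
$$\rho^2\log|\mathcal P|\lesssim(\ell\Gamma^2+\ell^3)\varphi^2.\tag{5.4}$$
Set $\alpha=\rho/\sqrt{C_2k\ell}$, where $C_2$ is a large absolute constant chosen below.

**Case I: $\alpha<\tau$.** Lemma 5.2 with $Q=F$ gives
$$\rho^2\log|\mathcal P|\lesssim\tau^2k^2\ell^2+\ell\Gamma^2\varphi^2.$$
Since $\tau k\le B/\Lambda\le\varphi$, this proves (5.4).

**Case II: $\alpha\ge\tau$.** Apply Lemma 4.3 with $\omega=2\tau\sqrt{|F|}$, and let $\mathcal P'$ be the largest resulting class of $\mathcal P$. Writing $H=\log|\mathcal P'|$, we have
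$$\log|\mathcal P|\le G^2/\alpha^2+H.\tag{5.5}$$
We claim that
$$H\lesssim\ell^2\kappa k+\ell\Gamma^2\varphi^2/\rho^2.\tag{5.6}$$

We may assume $H\ge\log2$. Since $r(u)=q-z$, any two members of $\mathcal P'$ satisfy $\|r(u-u')\|_\infty\le4\tau+\alpha\le5\alpha$. Put
$$\beta=5\alpha/\rho,\qquad p=C_1(\beta^2H+\ell\kappa).$$
We will show, for an absolute constant $C_3$ independent of $C_2$, that
$$H\le C_3\big(pk\ell+\ell\Gamma^2\varphi^2/\rho^2\big).\tag{5.7}$$
If $p>1/20$, this is Lemma 5.2 with $Q=F$.

Otherwise sample $Q$ as in Lemma 5.1, with $\mathcal D$ the set of normalized differences from $\mathcal P'$. Call a test *good* if $|E\cap Q|\le100pk$ and $c(Q\setminus E)\le100pB$. Each test is good with probability at least $49/50$. So, with probability at least $9/10$, more than three quarters of $\mathcal P'$ are good. Fix $Q$ for which this and the conclusion of Lemma 5.1 both hold.

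The good tests number at least $e^{H/2}$, and they are $\rho'$-separated in $\|\cdot\|_Q$ with $\rho'=\rho\sqrt{p/2}$. To check the remaining conditions of Lemma 5.2, note that $p\ge1/(C_2k\ell)$. It follows that
$$100pB\ge\Lambda\tau/(C_2\ell)\ge B_0,\qquad\Delta\le\nu\rho\le\nu^2\rho'.$$
Also $\|\cdot\|_Q\le\|\cdot\|_F$, so the diameter on $Q$ is at most $\Delta$. Finally, comparing terms in the definition of $\varphi$ gives $\varphi_Q(100pB)\lesssim\sqrt p\,\varphi$. Lemma 5.2, applied to the good tests, now gives (5.7).

We have $pk\ell=25C_1H/C_2+C_1\ell^2\kappa k$. Choosing $C_2=50C_1C_3$, we can absorb the first term into the left side of (5.7). This proves (5.6).

Combining (5.5) and (5.6),
$$\rho^2\log|\mathcal P|\lesssim G^2k\ell+\ell^2\kappa k\Delta^2+\ell\Gamma^2\varphi^2.$$
In a plain frame, the first two terms are $O(\ell^3B/\tau)$. In a flat frame, $\|u\|_F\le\|q\|_2+\sqrt\lambda\le3\tau\sqrt n$ and $G^2\lesssim\ell\mu\tau^2$, so they are $O(\ell^2\mu\tau B)$. In either case (4.1) gives (5.4). $\square$

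This completes the proof of Theorem 1.1.

## 6. Polylogarithmic recourse via contraction

For Theorem 1.2 we can afford to start afresh so often that large offsets have no time to disappear. This makes capping unnecessary. The complexity of the tests can then be passed through the levels without loss, as in bounds for neural networks [BM02].

We use two known facts. The first is the contraction inequality [SB14, Lemma 26.9]: for independent uniform signs $\varepsilon_i$ and a $1$-Lipschitz function $\phi$,
$$\mathbb E\sup_q\sum_i\varepsilon_i\phi(q_i)\le\mathbb E\sup_q\sum_i\varepsilon_iq_i.$$

For the second, a class *$\alpha$-shatters* a set if there are levels $t_i$ such that, for every choice of signs, some member satisfies $\varepsilon_i(q_i-t_i)\ge\alpha$ throughout the set. Suppose that $\alpha\le1$ and that a class of $[-1,1]$-valued functions on at most $\nu$ points $\alpha$-shatters no set of more than $h$ points. Then it is covered by $\exp\big(O((h+1)\log^2(\nu/\alpha))\big)$ balls of $\ell_\infty$-radius $O(\alpha)$ [ABCH97].

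*Proof of Theorem 1.2.* Let $s=\min\{m,N\}$ and $P=\ell^{20}$. If $s\le P$, recompute all signs after every update. Otherwise divide time into epochs of $K=\lceil s/P\rceil$ updates.

If $s\le P^2$, then $K=O(\sqrt s)$. It then suffices to recompute the signs at the start of each epoch and to give inserted vectors the sign $1$. So assume $s>P^2$.

Redefine $\tau_j=2^{-j}$, with the corresponding $\psi_j$, and let $J\le\ell$ be largest such that $\tau_J\ge P/\sqrt s$. Fix an epoch with initial set $R_0$. Offsets will now be numbers. Keep $\mathcal T_0$, and put
$$\gamma_j(q)=\Big(\sum_{a\in R_0}|\psi_j(q(a))|-4\tau_jK\Big)_+,$$
$$\mathcal T_j=\big\{\big(v,\ q-\psi_j(q),\ (1-1/\ell)c+\gamma_j(q)\big):(v,q,c)\in\operatorname{conv}\mathcal T_{j-1}\big\}.$$
Let $\Phi_j(x)=\sup_{\mathcal T_j}(\langle x,q\rangle-c)$. An update changes $\Phi_j$ by at most $2\tau_j$.

On $\operatorname{conv}\mathcal T_{j-1}$ we have $|\psi_j(q)|\le4\tau_j$. Hence every set $R$ occurring in the epoch satisfies
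$$\gamma_j(q)\le\sum_{a\in R}|\psi_j(q(a))|\le\gamma_j(q)+8\tau_jK.\tag{6.1}$$
By the left inequality, the argument of Section 3 proves Proposition 2.2 for these tests, with $(1-1/\ell)c$ in place of $c(R)/2$.

**The rounding error.** On any $h$ vectors, $\mathbb E\sup\langle\varepsilon,q\rangle\le\sqrt{2h\log(2m)}$ over $\mathcal T_0$. Convex hulls and contraction preserve this bound, so it holds over every $\operatorname{conv}\mathcal T_j$. Any $\alpha$-shattered set therefore has size $O(\ell/\alpha^2)$.

It follows that on any set $F$, these functions $q$ split into $\exp(O(\ell^3/\alpha^2))$ classes of $\ell_\infty$-diameter at most $\alpha$. (For $\alpha<1/\nu$ use a grid, and for $\alpha\ge2$ use one class.) By (2.2), in the Euclidean norm on $F$,
$$S\big(\{-\psi_j(q):\|\psi_j(q)\|_1\le B\}\big)\lesssim\ell^{3/2}\sqrt{B/\tau_j},$$
where $q$ ranges over $\operatorname{conv}\mathcal T_{j-1}$.

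Let $\xi$ be subgaussian on some $F\subseteq R$. Apply Lemma 4.2 to each of these $J$ families, then Markov's inequality and (6.1). With probability at least $9/10$, for all $j$ and $q$,
$$-\langle\xi,\psi_j(q)\rangle\le O(\ell^{9/2})\Big(\sqrt{\gamma_j(q)/\tau_j}+\sqrt K\Big)\le\frac{\gamma_j(q)}{4\ell^3}+\frac{\sqrt s}{\ell^4}.$$
The last step uses the AM–GM inequality, $1/\tau_j\le\sqrt s/P$, and $K\le2s/P$.

Unrolling the definition of a test in $\mathcal T_j$ gives, for each $1\le i\le j$, a finitely supported distribution on $\operatorname{conv}\mathcal T_{i-1}$ such that
$$q-v=-\sum_{i}\mathbb E\,\psi_i(q^{(i)}),\qquad c\ge\frac14\sum_{i}\mathbb E\,\gamma_i(q^{(i)}).$$
On the event above, every test therefore satisfies
$$\langle\xi,q-v\rangle\le(c+\sqrt s)/\ell^3.\tag{6.2}$$
This replaces Proposition 2.3.

**The algorithm.** At the start of an epoch, obtain $x^J$ by rounding $y=0$ as in Case III of Proposition 2.1, with $e=0$. The row errors from Lemma 2.4 sum to the bound in (1.1). By (6.2), the same bound holds for $\Phi_J(x^J)$. During the epoch, $\Phi_J(x^J)$ grows by at most $2\tau_JK=O(\sqrt s)$.

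To rebuild level $j<J$, suppose that $\Phi_{j+1}(x^{j+1})\le\ell\sqrt s$. The fractional correction $y$ satisfies
$$\|y-x^{j+1}\|_1\le\ell\sqrt s/\tau_{j+1}\le\ell s/P.$$
Round it independently, as in Case I. The expected row error is $O(\ell\sqrt{s/P}+\ell)$. By Markov's inequality and (6.2), some outcome $x^j$ differs from $x^{j+1}$ in $O(\ell\sqrt s/\tau_j)$ coordinates and has
$$\Phi_j(x^j)\le\Phi_{j+1}(x^{j+1})+2\sqrt s/\ell.$$

Rebuild all levels at the start of the epoch. Then run the schedule of Section 2, with $k_j$ the least element of $\{1,2,4,\dots\}$ which is at least $\sqrt s/(4\ell\tau_j)$. Each level adds at most $3\sqrt s/\ell$ to the potential. So all potentials obey the bound in (1.1), and in particular stay below $\ell\sqrt s$.

The rebuilds within an epoch cost $O(\ell^3)$ changes per update. Starting a new epoch costs at most $N$ changes, which is at most $PN/s$ per update. $\square$

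## Appendix A. Deferred proofs from Section 2

### A.1. Proof of Lemma 2.4

Put $\theta=4\sqrt{n\log_+(16m/n)}$. Starting from $\xi=0$, run standard Brownian motion for time $8$ in a shrinking subspace. At each moment, this subspace is the orthogonal complement of the following vectors:

- the vector $e$;
- the coordinate vectors for which $|y_i+\xi_i|=1$;
- the rows of $A_F$ whose inner product with $\xi$ has absolute value $\theta$.

The three deterministic conclusions hold by construction. The martingale $\langle\xi,f\rangle$ has quadratic variation at most $8\|f\|_2^2$, so $\xi$ is subgaussian.

If $n\ge16m$, there are at most $n/16$ row constraints. Otherwise their expected final number is at most $2me^{-\theta^2/(16n)}=n/8$. Let $Y$ be the final number of fractional coordinates. The expected squared norm of $y+\xi$ grows at a rate equal to the expected dimension of the subspace, which never increases. Thus
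$$n\ge\mathbb E\|y+\xi\|_2^2\ge8\,(\mathbb EY-n/8-1).$$
Hence $\mathbb EY\le n/4+1\le n/3$, and Markov's inequality finishes the proof. $\square$

### A.2. Proof of Lemma 2.5

Keep $n$ fixed while removing vectors. All eigenvalues of $M$ stay in $[\lambda,\nu^5\lambda]$. Removing $a$ lowers $\log\det M$ by
$$-\log(1-a^TM^{-1}a)\ge a^TM^{-1}a.$$

For (a), take $n=|R|$, and repeatedly remove a vector with $a^TM^{-1}a>10m\ell/n$ for the current $M$. The total decrease of $\log\det M$ is at most $5m\ell$, so at most $n/2$ vectors are removed.

For (b), first remove $E$, and then repeatedly remove a vector with $a^TM^{-1}a>20\ell\mu/n$. Let $E'$ be the set of all removed vectors, and let $M_0$ be the initial matrix. The eigenvalues $\sigma_i$ of $M_0^{-1/2}A_{E'}A_{E'}^TM_0^{-1/2}$ lie in $[0,1-\nu^{-5}]$ and sum to at most $|E'|\mu/n$. On this interval, convexity gives $-\log(1-\sigma)\le10\ell\sigma$. Comparing the two bounds on the decrease of $\log\det M$,
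$$\frac{20\ell\mu}{n}\big(|E'|-|E|\big)\le-\sum_i\log(1-\sigma_i)\le\frac{10\ell\mu}{n}|E'|.$$
Therefore $|E'|\le2|E|$. $\square$
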